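\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\Cr{{\rm cr}}

\title{An elementary proof of the Pach-Spencer-T\'oth conjecture\\ on crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pach, Spencer and T\'oth conjectured a sharp lower bound on the crossing number of graphs all of whose subgraphs are sparse. Chen and Ma proved it by recursive bisection, and Suk and Zhou gave another proof using planar $r$-divisions. This note gives a short proof that needs no separator theorem. It double counts over the breadth-first layers of the faces of a drawing, and relies only on the Jordan curve theorem and the duality of spanning trees in plane graphs.
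\end{abstract}

\section{Introduction}

For a finite simple graph $G$, write $n(G)$ and $e(G)$ for its numbers of vertices and edges. In a {\it drawing} of $G$, the vertices are distinct points of the plane, and each edge is a simple arc that joins its two ends and contains no other vertex. As usual, we may take the arcs to be polygonal, and assume that each common interior point of edges is a proper crossing of exactly two of them. The {\it crossing number} $\Cr(G)$ is the least number of crossings in a drawing of $G$.

The crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} and Leighton \cite{L} says that $\Cr(G)=\Omega(e^3/n^2)$ whenever $G$ has $n$ vertices and $e\ge 4n$ edges. Pach, Spencer and T\'oth \cite{PST} considered graphs $G$ for which there are constants $A,\alpha>0$ with
\begin{equation}\label{hyp}
e(H)\le A\, n(H)^{1+\alpha}\quad\mbox{for every subgraph $H$ of $G$.}
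\end{equation}
They obtained the bound $\Cr(G)=\Omega(e^{2+1/\alpha}/n^{1+1/\alpha})$ for $e\ge cn\log^2 n$, and conjectured that $e\ge cn$ is enough. F\"uredi and K\"undgen \cite{FK} removed one logarithm for $\alpha<1/2$, and Chen and Ma \cite{CM} settled the conjecture. Our aim is a simpler proof of their theorem.

\begin{theorem}[Chen-Ma, \cite{CM}]\label{main}
For all $A,\alpha>0$ there are $c,c'>0$ with the following property. If a graph $G$ with $n$ vertices and $e\ge cn$ edges satisfies \eqref{hyp}, then
$$\Cr(G)\ge c'\,\frac{e^{2+1/\alpha}}{n^{1+1/\alpha}}.$$
\end{theorem}

We obtain $c=2A\cdot 240^{\alpha}$ and $c'=(2A)^{-1/\alpha}/640$, both better than the values in \cite{CM}. As observed there, the theorem applies to graphs without a given even cycle.

\begin{corollary}[\cite{CM}]\label{C2k}
For each $k\ge2$ there are $c,c'>0$ such that every $C_{2k}$-free graph $G$ with $n$ vertices and $e\ge cn$ edges has $\Cr(G)\ge c'e^{2+k}/n^{1+k}$.
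\end{corollary}

Both earlier proofs of Theorem \ref{main} apply a separator theorem recursively. Chen and Ma split the vertices of large degree, and then cut the graph repeatedly using the bisection width inequality of Pach, Shahrokhi and Szegedy \cite{PSS} and S\'ykora and Vrt'o \cite{SV}. Suk and Zhou \cite{SZ} use a multicolor $r$-division theorem, which they prove by circle packing and a recursive decomposition. They also show that sparsity is needed only for small subgraphs, and we adopt this point of view.

For a real $a>0$ and an integer $s\ge1$, call a graph {\it $(a,s)$-sparse} if each of its subgraphs $H$ with at most $2s$ vertices has $e(H)\le a\,n(H)$. Theorem \ref{main} follows by substituting suitable parameters into the next inequality.

\begin{theorem}\label{ineq}
Let $G$ be an $(a,s)$-sparse graph with $n$ vertices and $e$ edges, and let $L\ge0$ be an integer. Then
\begin{equation}\label{D}
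2\Cr(G)\ge Le-D(Ln+2e),\qquad\mbox{where}\quad D=a+\frac{a+2L+2}{s}.
\end{equation}
\end{theorem}

The proof has two steps. First, if every face of a drawing can be reached from outside by crossing at most $L$ edges, then the graph has at most $D$ edges per vertex. Second, any drawing is covered by overlapping strips of this kind, and \eqref{D} comes from summing over the strips. The degrees enter only through their sum, so vertices of large degree need no special treatment.

The ideas behind both steps are classical. Breadth-first layers and fundamental cycles are the ingredients of Lipton and Tarjan's proof of their separator theorem \cite{LT}. The first step is close to the treewidth bound of Robertson and Seymour \cite{RS} for planar graphs of small radius. The second is a form of Baker's shifting technique \cite{B}; see \cite{GB,DEW} for layerings of graphs with few crossings per edge. Our contribution is to note that these ideas, applied to the faces of the drawing, give the crossing bound directly.

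Section \ref{depth} contains the proof of Theorem \ref{ineq}. In Section \ref{proofs} we deduce Theorem \ref{main} and Corollary \ref{C2k}.

\section{Crossing number and depth of faces}\label{depth}

The vertices and crossings of a drawing are its {\it nodes}. They cut the edges into {\it segments}, and the nodes and segments form a plane multigraph. Its {\it dual} has a vertex for each face and, for each segment, an edge joining the faces on the two sides. The {\it depth} of a face is its distance from the unbounded face in the dual. Equivalently, it is the least number of times that a curve from this face to the unbounded face, avoiding the nodes, crosses an edge. A drawing is {\it $L$-shallow} if all its faces have depth at most $L$. Subgraphs always carry the inherited drawing, and the description by curves shows that they inherit $L$-shallowness.

We use the following textbook fact, which underlies von Staudt's proof of Euler's formula (see \cite{AZ}): {\it if $F$ is a spanning tree of the dual of a connected plane multigraph $P$, then the edges of $P$ whose duals are not in $F$ form a spanning tree of $P$.}

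\begin{lemma}\label{shallow}
If an $(a,s)$-sparse graph $H$ has an $L$-shallow drawing, then $e(H)\le D\,n(H)$, with $D$ as in \eqref{D}.
\end{lemma}

\begin{proof}
We use induction on $n(H)$. Both hypotheses pass to subgraphs and $D\ge a$, so we may assume that $H$ is connected and $n(H)>2s$. Let $F$ be a breadth-first search tree of the dual, rooted at the unbounded face. Any two faces are joined in $F$ by a path of length at most $2L$. The segments whose duals are not in $F$ form a tree $T$ containing all the nodes. Root $T$ at any node.

Among the nodes having at least $s$ vertices of $H$ as proper descendants, let $x$ be one farthest from the root. Then the subtree at each child of $x$ contains at most $s$ vertices of $H$. List the segments from $x$ to its children as $t_1,t_2,\dots$ in clockwise order, starting after the segment to the parent of $x$ if there is one. Take the least $i$ for which the subtrees hanging from $t_1,\dots,t_i$ together contain at least $s$ vertices of $H$, and let $S$ be the set of these vertices. Put $U=S\cup\{x\}$ if $x$ is a vertex, and $U=S$ if $x$ is a crossing. Then
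$$s\le |S|\le 2s-1\quad\mbox{and}\quad |U|\le |S|+1\le 2s.$$

We claim that at most $2L+2$ edges join $S$ to $V(H)\setminus U$. Since $U\ne V(H)$, the tree $T$ has a segment at $x$ besides $t_1,\dots,t_i$. Draw a closed curve $C$ that leaves $x$ into the face just before $t_1$, follows the path in $F$ to the face just after $t_i$, and returns to $x$ just after $t_i$. The path repeats no face, so $C$ can be drawn as a simple curve. Apart from $x$, it meets the drawing in at most $2L$ points, all on segments outside $T$. Thus $C$ meets $T$ only at $x$, where it separates $t_1,\dots,t_i$ from the other segments of $T$. By the Jordan curve theorem, $S$ and $V(H)\setminus U$ lie on opposite sides of $C$. An edge between these sets therefore contains one of the at most $2L$ points, or has $x$ in its interior. At most two edges do the latter, and the claim follows.

Hence the number of edges with an end in $S$ is at most
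$$e(H[U])+2L+2\le a(|S|+1)+2L+2\le D|S|.$$
By induction, $H-S$ has at most $D(n(H)-|S|)$ edges, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Fix a drawing of $G$ with $\Cr(G)$ crossings; depths will refer to this drawing. Say that a face {\it borders} an edge if it lies on a side of one of the segments of that edge. For $j\in\mathbb Z$, let $G_j$ consist of the edges all of whose bordering faces have depth in $[j,j+L]$, together with the ends of these edges.

Each nonempty $G_j$ is $L$-shallow. Indeed, any face of $G_j$ contains a face of $G$ that borders an edge of $G_j$, and so has some depth $i\in[j,j+L]$. From there, a curve reaches the unbounded face through faces of depths $i,i-1,\dots,0$. It can cross an edge of $G_j$ only when it passes between two faces of depth at least $j$, so it does this at most $i-j\le L$ times. Lemma \ref{shallow} now gives
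\begin{equation}\label{strip}
e(G_j)\le D\,n(G_j)\quad\mbox{for all } j.
\end{equation}

Let $f$ be an edge with $\ell$ crossings. The faces along one side of $f$ form a walk of length $\ell$ in the dual, and so do those along the other side. Faces on opposite sides of a segment are adjacent, so the depths of any two faces bordering $f$ differ by at most $\ell+1$. Thus $f$ lies in $G_j$ for at least $L-\ell$ values of $j$. Each crossing is on two edges, and therefore
\begin{equation}\label{edges}
\sum_j e(G_j)\ge Le-2\Cr(G).
\end{equation}

Let $v$ be a vertex of degree $d\ge1$. Consecutive faces around $v$ are adjacent in the dual, so the depths of any two faces at $v$ differ by at most $d-1$. If $v$ lies in $G_j$, then one of these depths is in $[j,j+L]$. This happens for at most $L+d$ values of $j$. Isolated vertices lie in no $G_j$, and therefore
\begin{equation}\label{vertices}
\sum_j n(G_j)\le Ln+2e.
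\end{equation}
Summing \eqref{strip} over $j$ and using \eqref{edges} and \eqref{vertices}, we get $Le-2\Cr(G)\le D(Ln+2e)$.
\end{proof}

\begin{remark}
The argument allows parallel edges, so it also recovers the following result of Suk and Zhou \cite[Theorem 1.3]{SZ}. If $G$ is a loopless multigraph in which every subgraph $H$ with at most $k$ vertices has $e(H)\le \frac{2e}{3n}n(H)$, where $2\le k\le n$, then $\Cr(G)\ge (c_0k-1)e^2/n$ for an absolute constant $c_0>0$. To see this, we may assume $e\ge1$ and $k\ge360$. Take $a=2e/(3n)$, $s=\lfloor k/2\rfloor$ and $L=\lceil as/10\rceil$. A single edge shows that $a\ge1/2$. Hence $D\le 5a/4$, and \eqref{D} gives $2\Cr(G)\ge ae(s/60-5/2)=\Omega(ke^2/n)$.
\end{remark}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=2A\cdot240^\alpha$, and put
$$a=\frac{e}{2n},\qquad t=\left(\frac aA\right)^{1/\alpha},\qquad s=\left\lfloor \frac t2\right\rfloor,\qquad L=\left\lceil\frac{as}{5}\right\rceil.$$
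Since $e\ge cn$, we have $t\ge240$, so $s\ge120$ and $s\ge t/4$. By \eqref{hyp}, a subgraph $H$ with at most $2s\le t$ vertices has $e(H)\le At^\alpha n(H)=a\,n(H)$. Thus $G$ is $(a,s)$-sparse, and taking $H$ to be a single edge shows that $a\ge1/2$. It follows that
$$a+2L+2\le \frac{2as}{5}+a+4\le\frac{2as}{5}+9a\le\frac{as}{2}.$$
So $D\le 3a/2$, and in particular $Dn\le 3e/4$. By Theorem \ref{ineq},
$$2\Cr(G)\ge L(e-Dn)-2De\ge\frac{ase}{20}-3ae\ge\frac{ase}{40}\ge\frac{ate}{160}.$$
Substituting the values of $a$ and $t$, we conclude that
\[
\Cr(G)\ge\frac{1}{640\,(2A)^{1/\alpha}}\cdot\frac{e^{2+1/\alpha}}{n^{1+1/\alpha}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2k}]
Bondy and Simonovits \cite{BS} proved that a $C_{2k}$-free graph on $m$ vertices has at most $100k\,m^{1+1/k}$ edges. So Theorem \ref{main} applies with $A=100k$ and $\alpha=1/k$.
\end{proof}

\end{document}
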